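\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Qu}[Lem]{Question}

\newcommand\Pal{\operatorname{Pal}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ZZ{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\Sym{\mathfrak S}
\newcommand\cS{\mathcal S}

\numberwithin{equation}{section}

\title{The image of the palindromization map on four or more letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\sc Abstract}.
\emph{
We determine the image of the palindromization map $\Pal$
of a free group of rank $n\geq 4$. It consists of the palindromes~$g$
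for which the $n$ integers $1+(n-1)|g|_a$ are coprime,
where $|g|_a$ is the exponent sum of the letter~$a$.
In particular, the image is closed for the profinite topology.
The proof identifies the group generated by the standard episturmian morphisms
with the stabilizer of a vector in the automorphism group
of a universal Coxeter group. This identification fails in rank three.
}

\bigskip

\section*{Introduction}

De Luca's iterated palindromic closure~\cite{Lu} is a map from words to palindromes.
Its values are the central words over two letters, and the palindromic prefixes
of standard episturmian words in general~\cite{DJP}.
Kassel and Reutenauer~\cite{KR} extended it to a self-map~$\Pal$
of the free group on $a,b$, continuous for the profinite topology.
They proved that $g$ is a value of~$\Pal$ exactly when $abg$ and $bag$ are conjugate,
and deduced that the set of values is closed.
Their construction depends on the fact that $\Pal$ is a trivial cocycle.
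Perrin and Reutenauer~\cite{PeR} later defined $\Pal$ on free groups of any rank
and proved that it remains continuous.
They also showed that the cocycle is no longer trivial on three or more letters,
and left open the description of its kernel.
To our knowledge, the image has not been described beyond two letters.

We describe it for all alphabets with at least four letters.
Let $F$ be the free group on an alphabet~$A$ of $n \geq 4$ letters,
and let $|g|_a$ be the exponent sum of $a\in A$ in $g\in F$.
Our main result (Theorem~\ref{image}) is that
$$
\Pal(F) = \Bigl\{\, g \in F \;\Bigm|\; g \text{ is a palindrome and }
\gcd_{a\in A}\,\bigl(1+(n-1)|g|_a\bigr) = 1 \,\Bigr\} \, .
$$
Thus, whereas the values on two letters are very special palindromes,
on four or more letters the only obstruction lies in the abelianization.
It follows that $\Pal(F)$ is closed for the profinite topology.

The cocycle $\Pal$ becomes trivial when $F$ is embedded with index two in
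a free product~$W$ of $n+1$ groups of order two.
Palindromes then correspond to involutions of~$W$,
and $\Pal(F)$ to the orbit of one involution under a group~$\Gamma$ of automorphisms.
This group fixes a vector~$\xi$ in a lattice of rank $n+1$.
Most of the paper is devoted to proving that, for $n\geq 4$,
it is the whole stabilizer of~$\xi$ (Theorem~\ref{stabilizer}).
This is the counterpart of the description in~\cite[Prop.~2.1]{KR}
of the rank two group as the stabilizer of a commutator.
For $n=3$ we show that $\Gamma$ is smaller than the stabilizer.
We do not determine the image of~$\Pal$ in that case,
which is the only finite rank left open.

The passage from palindromes to involutions is well known;
see \cite{Mu, PiR}, and \cite{Li} for a recent application.
The subgroups that we call faces correspond to free splittings considered by Guerch~\cite{Gu}.
Proving connectedness by lowering an integer weight is a standard technique,
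used for free groups by Day and Putman~\cite{DP}.

The paper is organized as follows.
Section~\ref{orbit} presents $\Pal$ as an orbit map.
Section~\ref{bases} attaches weights to the bases of~$W$ and to their faces.
Faces of weight one are studied in Section~\ref{unit},
and the main technical step is carried out in Section~\ref{connected}.
We identify~$\Gamma$ in Section~\ref{group} and the image of~$\Pal$ in Section~\ref{sect-image}.
Section~\ref{three} deals with three letters.

\section{The palindromization map as an orbit map}\label{orbit}

Let $F$ be the free group on $A=\{a_1,\dots,a_n\}$, where $n\geq 2$.
Let $\pi : F\to\ZZ^n$ be the abelianization map, so that $\pi(g) = (|g|_a)_{a\in A}$,
and set $\one=(1,\dots,1)$.
A \emph{palindrome} is an element of~$F$ equal to its mirror image.

For $a\in A$, let $L_a$ be the automorphism of~$F$ that fixes~$a$
and sends every other letter~$b$ to~$ab$.
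We extend $a\mapsto L_a$ to a homomorphism $w\mapsto L_w$ from $F$ to $\Aut(F)$.
The \emph{palindromization map} of~\cite[Sect.~2]{PeR} is the unique map $\Pal:F\to F$
that fixes the letters and satisfies Justin's formula~\cite{Ju}
\begin{equation}\label{Justin}
\Pal(uv) = L_u\bigl(\Pal(v)\bigr)\Pal(u) \qquad (u,v\in F)\, .
\end{equation}

Let $W = F\rtimes\langle s\rangle$, where $s^2=1$ and $sas=a^{-1}$ for all $a\in A$.
Setting $s_0=s$ and $s_i=sa_i$, we have
$$W=\langle s_0\rangle * \langle s_1\rangle * \cdots * \langle s_n\rangle \, ,
\qquad a_i=s_0s_i\, .$$
The subgroup $F$ consists of the elements of even length.
Since $sg^{-1}s$ is the mirror image of $g\in F$,
\emph{the involutions of~$W$ are the elements $gs$, where $g$ is a palindrome}.
Each of them is conjugate to some~$s_i$.

For $1\leq i\leq n$, define $\sigma_i\in\Aut(W)$ by Artin's formulas for a half twist:
$$\sigma_i(s_0)=s_0s_is_0\, ,\qquad \sigma_i(s_i)=s_0\, ,\qquad
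\sigma_i(s_j)=s_j \quad (j\neq 0,i)\, .$$
Let $w\mapsto\sigma_w$ be the homomorphism $F\to\Aut(W)$ sending $a_i$ to~$\sigma_i$,
and let $G$ be its image.

\begin{Lem}\label{orbitmap}
For all $w\in F$, the restriction of $\sigma_w$ to~$F$ is~$L_w$, and
$\sigma_w(s)=\Pal(w)\,s$.
\end{Lem}

\begin{proof}
We have $\sigma_i(a_i)=a_i$ and $\sigma_i(a_j)=a_ia_j$ for $j\neq i$,
which gives the first assertion.
The map $w\mapsto\sigma_w(s)s$ therefore satisfies~\eqref{Justin}.
It fixes the letters because $\sigma_i(s)=a_is$.
\end{proof}

Let $\Sym$ be the group of automorphisms of~$W$ that fix~$s_0$ and permute $s_1,\dots,s_n$.
It normalizes~$G$, and we set $\Gamma=G\,\Sym$.
By Lemma~\ref{orbitmap},
\begin{equation}\label{orbit-eq}
\Pal(F)\,s = \{\,\gamma(s) \mid \gamma\in\Gamma\,\}\, .
\end{equation}

We view $\ZZ^n$ as the subgroup $\ZZ^n\times 0$ of $V=\ZZ^n\times\ZZ$.
To an involution $t=gs$ we attach the vector $[t]=(\pi(g),1)\in V$.
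For involutions $t,t'$ and for $f\in F$ we have
\begin{equation}\label{affine}
\pi(tt')=[t]-[t']\, ,\quad [tt't]=2[t]-[t']\, ,\quad [ftf^{-1}]=[t]+2\pi(f)\, .
\end{equation}
The vectors $[s_0],\dots,[s_n]$ form a basis of~$V$.
An automorphism $\varphi$ of~$W$ preserves~$F$, which is generated by the products of two involutions.
If it induces $M$ on~$\ZZ^n$ and if $\varphi(s)=ps$, we let it act on~$V$ by
\begin{equation}\label{action}
(v,k)\mapsto \bigl(Mv+k\,\pi(p),\,k\bigr)\, ,
\end{equation}
so that $\varphi[t]=[\varphi(t)]$ for every involution~$t$.
Set
$$\xi=[s_1]+\cdots+[s_n]-[s_0]=(-\one,\,n-1)\, ,$$
and let $\Stab(\xi)$ be the stabilizer of~$\xi$ in $\Aut(W)$.
By~\eqref{affine}, $\sigma_i$ fixes $[s_i]-[s_0]$. Hence $\Gamma\subset\Stab(\xi)$.

\section{Bases, weights and faces}\label{bases}

A \emph{basis} of~$W$ is the image of the set $B_0=\{s_0,\dots,s_n\}$ under an automorphism.
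Bases of a subgroup generated by part of a basis are defined in the same way.
For distinct elements $x,y$ of a basis, the \emph{move} $(y,x)$ replaces $x$ by~$yxy$.

We use the following classical fact (see~\cite[Thm.~B]{Mu}).
The automorphism group of a free product of finitely many groups of order two
is generated by the permutations of the generators and by one automorphism
that conjugates one generator by another and fixes the rest.
Consequently, any two bases of such a group are joined by a sequence of moves.

Given a basis~$B$, write
$$\xi=\sum_{t\in B}\lambda_t\,[t]\, .$$
We call $\lambda_t\in\ZZ$ the \emph{weight} of $t$ in~$B$.
By~\eqref{affine}, the move $(y,x)$ has the effect
\begin{equation}\label{move}
\lambda_x\mapsto-\lambda_x\, ,\qquad \lambda_y\mapsto\lambda_y+2\lambda_x\, ,
\end{equation}
and leaves the other weights unchanged.
Hence \emph{the weights of a basis are odd and coprime, and their sum is $n-1$}.

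If $Q$ is generated by a subset $C$ of~$B$, we set $Q^+=Q\cap F$.
This group is generated by the products $pq$ with $p,q\in C$.
For $g\in Q^+$ we write $\pi(g)=\sum_{z\in C}g_z[z]$.
The integers $g_z$ have sum zero and are otherwise arbitrary.
Replacing an element $x\in B\setminus C$ by $gxg^{-1}$ does not change~$\lambda_x$,
and has the effect
\begin{equation}\label{slide}
\lambda_z\mapsto\lambda_z-2\lambda_x\,g_z \qquad (z\in C)\, .
\end{equation}
Conjugating $x$ by an element of $Q\setminus Q^+$ changes the sign of~$\lambda_x$.

\begin{Lem}\label{Euclid}
Let $D$ be a nonempty subset of a basis~$B$ and let $p\in B\setminus D$.
By moves $(y,x)$ with $x\in D$ and $y\in D\cup\{p\}$,
the weights of the elements of~$D$ can all be made equal to their greatest common divisor.
\end{Lem}

\begin{proof}
These moves preserve the greatest common divisor.
The move $(p,x)$ changes the sign of~$\lambda_x$ and no other weight in~$D$.
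If $x,y\in D$ and $|\lambda_y|>|\lambda_x|$, we give these two weights opposite signs
and apply $(y,x)$, which decreases~$|\lambda_y|$.
When all absolute values are equal, we adjust the signs.
\end{proof}

A \emph{unit basis} is a basis all of whose weights are~$\pm1$.
Exactly one weight is then~$-1$,
so the unit bases are the sets $\varphi(B_0)$ with $\varphi\in\Stab(\xi)$.
Two unit bases are \emph{equivalent} if they are joined by moves through unit bases.
This relation is invariant under $\Stab(\xi)$.

\begin{Lem}\label{equivalent}
An element $\varphi$ of $\Stab(\xi)$ belongs to~$\Gamma$ if and only if
$\varphi(B_0)$ is equivalent to~$B_0$.
\end{Lem}

\begin{proof}
The moves that take $B_0$ to a unit basis are $(s_0,s_i)$ and $(s_i,s_0)$.
They yield $\sigma_i(B_0)$ and $\sigma_i^{-1}(B_0)$.
Hence the class of~$B_0$ is its $G$-orbit.
The stabilizer of the set $B_0$ in $\Stab(\xi)$ is~$\Sym$.
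\end{proof}

The \emph{face} of a basis $B$ \emph{opposite} $x\in B$ is the subgroup $S$ generated by $B\setminus\{x\}$.
Its \emph{weight} is $|\lambda_x|$.
This depends only on~$S$: it is the absolute value of the image of~$\xi$ in the infinite cyclic
quotient of~$V$ by the vectors $[t]$, where $t$ runs over the involutions of~$S$.
We shall constantly use the following observation:
\emph{the move $(y,x)$ changes only the face opposite~$y$.}
Two faces are \emph{compatible} if they are distinct faces of a common basis.

\begin{Lem}\label{complement}
(a) If $C\cup\{x\}$ and $C'\cup\{x'\}$ are bases with the same face~$S$ opposite $x$ and~$x'$,
then $x'$ is conjugate to~$x$ by an element of~$S$.
The two bases are joined by moves that preserve~$S$.

(b) If $C\cup\{x,y\}$ and $C'\cup\{x',y'\}$ are bases with the same face opposite $x$ and~$x'$,
and the same face opposite $y$ and~$y'$, then $C$ and $C'$ generate the same subgroup~$Q$,
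and $x',y'$ are respectively conjugate to $x,y$ by elements of~$Q$.
\end{Lem}

\begin{proof}
(a) We have $W=S*\langle x\rangle=S*\langle x'\rangle$.
Since $S$ does not normally generate~$W$, the involution $x'$ is not conjugate into~$S$.
Hence it is conjugate to~$x$.
After conjugation by an element of~$S$, its normal form in $S*\langle x\rangle$ begins and ends with~$x$.
There is then no cancellation in an alternating product of $x'$ and of nontrivial elements of~$S$.
As $x$ is such a product, $x'=x$.
For the last assertion, join $C$ to~$C'$ by moves, and then conjugate $x$ one letter at a time.

(b) The subgroup $Q$ is the intersection of the two faces.
Apply the argument of~(a) inside each of them.
\end{proof}

\section{Faces of weight one}\label{unit}

The first lemma holds for all $n\geq2$.

\begin{Lem}\label{extension}
Let $1\leq k<n$ and $Q=\langle s_0,\dots,s_k\rangle$.
Every automorphism of~$Q$ extends to an element of~$\Gamma$
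that sends each $s_j$ with $j>k$ to a conjugate of~$s_j$ by an element of~$Q$.
\end{Lem}

\begin{proof}
The automorphisms of~$Q$ that extend in this way form a group.
It contains the restriction of~$\sigma_1$ and the permutations of $s_1,\dots,s_k$.
Let $(1\,n)\in\Sym$ exchange $s_1$ and~$s_n$.
Then $\sigma_n\,(1\,n)\,\sigma_n^{-1}$ exchanges $s_0$ and~$s_1$, fixes $s_j$ for $1<j<n$,
and sends $s_n$ to $s_1s_0s_ns_0s_1$.
So our group contains all permutations of $s_0,\dots,s_k$.
Since $\sigma_1$ is the product of a transposition and the conjugation of one generator by another,
the group is all of $\Aut(Q)$.
\end{proof}

\emph{From now until the end of Section~\ref{sect-image} we assume that $n\geq4$.}

\begin{Lem}\label{twofaces}
Two unit bases with two faces in common are equivalent.
\end{Lem}

\begin{proof}
Write the first basis as $C\cup\{x,y\}$, the common faces being opposite $x$ and~$y$.
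If $\lambda_x=-1$, a move $(z,x)$ with $z\in C$ gives a unit basis with the same two faces
and with $\lambda_x=1$.
We may thus assume that, in both bases, the two elements concerned have weight~$1$.
Applying an element of $\Stab(\xi)$, we may also assume that the first basis is~$B_0$,
with $x=s_{n-1}$ and $y=s_n$.
Set $Q=\langle s_0,\dots,s_{n-2}\rangle$, so that $Q^+$ is free on $a_1,\dots,a_{n-2}$.

By Lemma~\ref{complement}\,(b), the second basis is $\varphi(B_0)$,
where $\varphi\in\Stab(\xi)$ preserves~$Q$ and the $Q$-conjugacy classes of $x$ and~$y$.
We must show that $\varphi\in\Gamma$.
By Lemma~\ref{extension}, we may assume that $\varphi$ is the identity on~$Q$.
It is then of the form
$$\varphi_{g,h}:\quad x\mapsto gxg^{-1}\, ,\quad y\mapsto hyh^{-1} \qquad (g,h\in Q)\, .$$
By~\eqref{slide} and the sentence following it, such an automorphism fixes~$\xi$
if and only if $g,h\in Q^+$ and $\pi(g)+\pi(h)=0$.
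Let $\Delta$ be the subgroup of $Q^+\times Q^+$ formed by the pairs $(g,h)$ with $\varphi_{g,h}\in\Gamma$.

Let $i\leq n-2$.
Conjugating $x$ first by~$s_0$ and then by~$s_i$, we pass through unit bases from~$B_0$ to
$$\{s_0,\dots,s_{n-2},\ a_i^{-1}xa_i,\ y\}\, ,$$
in which the last two elements have weight~$1$.
The automorphism that exchanges these two elements and is the identity on~$Q$
is therefore conjugate under~$G$ to an element of~$\Sym$, so it lies in~$\Gamma$.
Composing it with the exchange of $x$ and~$y$, we obtain $(a_i,a_i^{-1})\in\Delta$.
In particular, both projections $\Delta\to Q^+$ are onto.

Next, $\sigma_i\varphi_{g,h}\sigma_i^{-1}=\varphi_{\sigma_i(g),\sigma_i(h)}$.
For $j\leq n-2$ with $j\neq i$, the group $\Delta$ thus contains $(a_ia_j,a_j^{-1}a_i^{-1})$, and also
$$(a_i,a_i^{-1})\,(a_j,a_j^{-1})\,(a_ia_j,a_j^{-1}a_i^{-1})^{-1}=(1,\,a_i^{-1}a_j^{-1}a_ia_j)\, .$$
Since the second projection is onto, $\{h\mid(1,h)\in\Delta\}$ is a normal subgroup of~$Q^+$.
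Hence it contains the commutator subgroup.
Since the first projection is onto, $\Delta$ contains every pair $(g,h)$ with $\pi(g)+\pi(h)=0$.
\end{proof}

\begin{Lem}\label{completion}
Any one, two or three faces of weight one of a basis are faces of a common unit basis.
\end{Lem}

\begin{proof}
Write the basis as $C\cup D$, where $D$ consists of the elements opposite the given faces,
and pick $x\in D$.
Moves $(z,y)$ with $z\in C$ and $y\in D$ preserve these faces.
Using them, we first give weight~$1$ to all elements of $D\setminus\{x\}$.
By~\eqref{slide}, conjugating $x$ by a suitable element of $\langle C\rangle^+$
then gives weight~$1$ to all elements of~$C$ but one.
Since the total is $n-1$, the remaining weight is $-\lambda_x=\pm1$.
\end{proof}

\section{The faces compatible with a given face}\label{connected}

Fix a face $S$ of weight~$m$.
Call an odd integer \emph{admissible} if it is not divisible by~$m$;
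when $m=1$, we declare all odd integers admissible.
Let $\cS$ be the set of faces of admissible weight that are compatible with~$S$.
Two elements of~$\cS$ are \emph{neighbours} if they are, together with~$S$, faces of a common basis.
This section is devoted to the following result.

\begin{Prop}\label{constant}
Let $\kappa$ be a function defined on the elements of~$\cS$ of weight at most~$m$.
If $\kappa$ takes equal values on neighbours, then it is constant.
\end{Prop}

We shall extend $\kappa$ to all of~$\cS$, keeping it equal on neighbours.
This suffices, in view of the next lemma.

\begin{Lem}\label{graph}
Any two elements of~$\cS$ are joined by a chain of neighbours.
\end{Lem}

\begin{proof}
Let $B$ be a basis with the face~$S$ opposite~$x$.
Since the weights are coprime, $B$ has at least one face in~$\cS$,
and its faces in~$\cS$ are mutual neighbours.
By Lemma~\ref{complement}\,(a), it is enough to join them to those of a basis~$B'$
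obtained from~$B$ by a move $(z,z')$ with $z\neq x$.
The bases $B$ and $B'$ share all faces except the one opposite~$z$.
So we may assume that $m>1$ and that $\lambda_z$ is the only admissible weight of~$B$.

Choose $u\in B\setminus\{x,z,z'\}$.
Let $B_1$ be obtained from~$B$ by conjugating $z$ and~$z'$ by~$u$,
and let $B_1'$ be obtained from~$B'$ by conjugating $z$ and $zz'z$ by~$u$.
Both have the face~$S$.
The bases $B$ and $B_1$ share the face of~$B$ opposite~$z$.
The bases $B_1$ and $B_1'$ differ by one move and share the face opposite~$u$.
The bases $B_1'$ and $B'$ share the face of~$B'$ opposite~$z$.
Up to sign, the weights of these three faces are
$\lambda_z$, $\lambda_u+2\lambda_z+2\lambda_{z'}$ and $\lambda_z+2\lambda_{z'}$,
which are all admissible.
\end{proof}

The extension is built by induction on the weight.
Let $\mu>m$ be admissible, and call the elements of~$\cS$ of weight less than~$\mu$ \emph{low}.
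Assume that $\kappa$ is defined on the low faces and is equal on low neighbours.

Let $T\in\cS$ have weight~$\mu$.
Consider the bases $B=C\cup\{x,y\}$ that have the faces $S$ and~$T$ opposite $x$ and~$y$,
and in which $\lambda_x$ and $\lambda_y$ have opposite signs.
Such bases exist, since a move $(z,x)$ with $z\in C$ changes the sign of~$\lambda_x$.
The subgroup $Q=\langle C\rangle=S\cap T$ does not depend on~$B$.
The move $(y,x)$ preserves~$S$ and replaces $T$ by
$$T(B)=\langle Q,\ yxy\rangle\, .$$
This face has weight $|\mu-2m|$, so it is low. Note that
\begin{equation}\label{conj}
T(fBf^{-1})=T(B) \qquad (f\in Q)\, .
\end{equation}

\begin{Lem}\label{independent}
The value $\kappa(T(B))$ does not depend on~$B$.
\end{Lem}

\begin{proof}
Fix one such basis $B=C\cup\{x,y\}$ with $\lambda_x=m$ and $\lambda_y=-\mu$.
For $k\in Q^+$, set
$$K(k)=\kappa\bigl(\langle Q,\ ykxk^{-1}y\rangle\bigr)\, .$$
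By Lemma~\ref{complement}\,(b), any other basis under consideration has the form
$C'\cup\{gxg^{-1},hyh^{-1}\}$ with $g,h\in Q$.
The sign condition means that $h^{-1}g\in Q^+$,
and the value attached to this basis is $K(h^{-1}g)$.
So we must prove that $K$ is constant.
We may replace $x$ by $kxk^{-1}$ for any $k\in Q^+$. It therefore suffices to prove that
\begin{equation}\label{goal}
K(pq)=K(1)
\end{equation}
for distinct $p,q\in C$.
As $K$ does not depend on~$C$, we are free to change the basis $C$ of~$Q$,
provided that $pq$ remains a product of two of its elements.

For $g,h\in Q^+$, let $B(g,h)=C\cup\{gxg^{-1},hyh^{-1}\}$.
By~\eqref{slide}, the weight of $z\in C$ in this basis is
$$\lambda_z(g,h)=\lambda_z-2m\,g_z+2\mu\,h_z\, .$$
Let $r\in\langle C\setminus\{z\}\rangle^+$.
The bases $B(g,h)$ and $B(rg,h)$ have the same face opposite~$z$.
If this face is low, it is a neighbour of both $T(B(g,h))$ and $T(B(rg,h))$.
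This proves the following rule.

\smallskip
$(*)$ \emph{If $\lambda_z(g,h)$ is admissible and of absolute value less than~$\mu$, then
$K(h^{-1}rg)=K(h^{-1}g)$ for all $r\in\langle C\setminus\{z\}\rangle^+$.}

\smallskip
\emph{The case $n\geq5$.}
Here $C$ contains two further elements $u$ and~$v$.
The idea is to insert auxiliary factors so that $(*)$ applies with $z=u$,
and then to remove them by applying $(*)$ with $z=v$.

By Lemma~\ref{Euclid} with $D=\{u,v\}$, we may assume that $\lambda_u=\lambda_v=d>0$.
Conjugating $u$ by a power of~$vp$, we can make $\lambda_v$ equal to any odd multiple of~$d$.
We choose this multiple congruent modulo $2(\mu-m)$ to
$$e=\gcd\bigl(d,\,2(\mu-m)\bigr)=\gcd(d,\,\mu-m)\, .$$
These changes do not affect the elements $p$ and~$q$.
Since $e$ divides $\mu-m$, it is less than~$\mu$.
It is also admissible, because $m$ does not divide $\mu-m$ when $m>1$.

Choose $f\in Q^+$ such that $\lambda_v+2(\mu-m)f_v=e$.
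Then $\lambda_v(fg,fh)=e$ whenever $g_v=h_v=0$, and $(*)$ gives
\begin{equation}\label{erase}
K\bigl(h^{-1}(f^{-1}rf)\,g\bigr)=K(h^{-1}g)
\qquad \bigl(g_v=h_v=0,\ \ r\in\langle C\setminus\{v\}\rangle^+\bigr)\, .
\end{equation}
Now set $\alpha=f^{-1}(up)^if$ and $\beta=f^{-1}(up)^jf$, so that
$$\lambda_u(\alpha,\beta)=\lambda_u-2mi+2\mu j\, .$$
Since $\mu$ is admissible, we can choose $j$ so that $\lambda_u+2\mu j$ is admissible.
We then choose $i$ so that $|\lambda_u(\alpha,\beta)|\leq m$.
Rule $(*)$ with $z=u$ yields
$$K(\beta^{-1}pq\,\alpha)=K(\beta^{-1}\alpha)\, .$$
As $\alpha_v=\beta_v=(pq)_v=0$, relation~\eqref{erase} allows us to delete $\beta^{-1}$ and~$\alpha$
on both sides. This proves~\eqref{goal}.

\smallskip
\emph{The case $n=4$.}
Here $C=\{p,q,u\}$, and the weights of a basis add up to~$3$.
By~\eqref{affine}, conjugating the whole basis $B(g,h)$ by $f\in Q^+$
adds $-6f_z$ to the weight of $z\in C$ and preserves the other two weights.
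In view of~\eqref{conj}, the conclusion of~$(*)$ therefore holds as soon as $\lambda_z(g,h)$
is congruent modulo~$6$ to an admissible integer of absolute value less than~$\mu$.
This is so whenever $3\nmid\lambda_z(g,h)$.
It is always so if $\mu>3$ and $m\neq3$.

Taking $z=u$, we obtain~\eqref{goal} unless $3\mid\lambda_u$ and one of $m,\mu$ equals~$3$.
In that case exactly one of $m,\mu$ is divisible by~$3$.
Since $\lambda_p+\lambda_q+\lambda_u+m-\mu=3$,
the sum $\nu=\lambda_p+\lambda_q$ is not divisible by~$3$.
Replacing the pair $(p,q)$ by $(pqp,p)$ preserves the product~$pq$
and turns the weights $(\lambda_p,\lambda_q)$ into $(\lambda_p-\nu,\lambda_q+\nu)$.
By repeating this, we can make whichever of $\lambda_p,\lambda_q$ we like divisible by~$3$;
the other is then not.

If $3\mid\mu$, arrange that $3\mid\lambda_q$.
Then $\lambda_p$ and $\lambda_q(uq,1)=\lambda_q+2m$ are prime to~$3$.
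Taking first $z=p$ and then $z=q$, we get
$$K(1)=K(uq)=K(pu\cdot uq)=K(pq)\, .$$
If $3\mid m$, arrange that $3\mid\lambda_p$.
Then $\lambda_q$ and $\lambda_p(1,up)=\lambda_p-2\mu$ are prime to~$3$.
Taking first $z=q$ and then $z=p$, we get
$K(1)=K(pu)=K(pu\cdot uq)=K(pq)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{constant}]
For each $T\in\cS$ of weight~$\mu$, set $\kappa(T)=\kappa(T(B))$,
as Lemma~\ref{independent} allows.
Let $U\in\cS$ be a neighbour of~$T$ of weight at most~$\mu$,
and take a basis with the faces $S,T,U$ opposite $x,y,z$.
A move $(z',x)$, where $z'$ is a fourth element, changes the sign of~$\lambda_x$
and preserves these three faces.
So we may assume that $\lambda_x\lambda_y<0$.
The move $(y,x)$ then preserves $S$ and~$U$,
and replaces $T$ by a low face~$T'$ with $\kappa(T')=\kappa(T)$.

If $U$ is low, then $\kappa(U)=\kappa(T')$.
Otherwise the same procedure replaces $U$ by a low neighbour $U'$ of~$T'$
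with $\kappa(U')=\kappa(U)$.
In both cases $\kappa(U)=\kappa(T)$.
By induction on~$\mu$, the function $\kappa$ extends to~$\cS$ and is equal on neighbours.
It is constant by Lemma~\ref{graph}.
\end{proof}

\section{The group $\Gamma$}\label{group}

\begin{Thm}\label{stabilizer}
If $n\geq4$, then $\Gamma=\Stab(\xi)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{equivalent}, we must show that all unit bases are equivalent.
We shall attach to every face~$S$ an equivalence class $\cl(S)$ of unit bases, so that
\begin{itemize}
\item[(i)] if $S$ is a face of a unit basis~$B$, then $\cl(S)$ is the class of~$B$;
\item[(ii)] $\cl$ takes equal values on compatible faces.
\end{itemize}
Any two bases are joined by moves, and two bases differing by a move share a face.
So (ii) implies that $\cl$ is constant, and the theorem then follows from~(i).
We define $\cl(S)$ by induction on the weight $m$ of~$S$.

Suppose that $m=1$.
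For a face $T$ of weight one compatible with~$S$,
the unit bases having the faces $S$ and~$T$ exist and lie in a single class $\kappa(T)$,
by Lemmas~\ref{completion} and~\ref{twofaces}.
Lemma~\ref{completion} for three faces shows that $\kappa$ is equal on neighbours.
By Proposition~\ref{constant} it is constant, and we let $\cl(S)$ be its value.
Then (i) holds.
Lemma~\ref{completion} for two faces gives (ii) for faces of weight one.

Suppose that $m>1$, and that $\cl$ is defined and satisfies~(ii) on faces of weight less than~$m$.
Take a basis with the face~$S$ opposite~$x$.
It contains an element $z$ with $m\nmid\lambda_z$. Let $z'$ be any third element.
By~\eqref{slide}, conjugating $x$ by a suitable power of~$zz'$ makes $|\lambda_z|<m$,
and this changes only the faces opposite $z$ and~$z'$.
So there are faces of weight less than~$m$ compatible with~$S$.
These are exactly the elements of~$\cS$ of weight at most~$m$,
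and $\cl$ is constant on them by Proposition~\ref{constant}.
We let $\cl(S)$ be this constant.

It remains to check (ii) for two compatible faces $S,T$ of weight~$m$.
Carry out the preceding construction in a basis having both faces, with $T$ opposite~$y$.
Then $z\neq y$, and we can choose $z'\neq y$.
We obtain a face of weight less than~$m$ that is compatible with both $S$ and~$T$.
Hence $\cl(S)=\cl(T)$.
\end{proof}

Here is the translation into the free group.
The determinant of an automorphism of~$F$ is that of its action on~$\ZZ^n$.

\begin{Cor}\label{episturmian}
Let $n\geq4$ and $\varphi\in\Aut(F)$.

(a) The automorphism $\varphi$ lies in the group generated by the $L_a$
and the permutations of~$A$ if and only if there is a palindrome~$p$ such that
$\varphi(a)p$ is a palindrome for every $a\in A$ and
$$\sum_{a\in A}\pi\bigl(\varphi(a)\bigr)=\one+(n-1)\,\pi(p)\, .$$

(b) Let $n\geq5$ and $p\in F$. There is $w\in F$ with $L_w=\varphi$ and $\Pal(w)=p$
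if and only if $p$ is as in~(a) and $\det\varphi=1$.
\end{Cor}

\begin{proof}
(a) The automorphism $\varphi$ extends to~$W$ by $s\mapsto ps$ exactly when
$ps$ and all the $\varphi(a)ps$ are involutions, that is, when $p$ and all the $\varphi(a)p$ are palindromes.
By~\eqref{action}, the displayed equation says that this extension fixes~$\xi$.
Now apply Theorem~\ref{stabilizer}.

(b) By Lemma~\ref{orbitmap}, we must show that $G$ consists of the elements of~$\Gamma$
whose restriction to~$F$ has determinant~$1$.
Since $\det L_a=1$, it suffices to show that $G$ contains the alternating subgroup of~$\Sym$.
As $G\cap\Sym$ is normal in~$\Sym$ and $n\geq5$, we only need one nontrivial element of $G\cap\Sym$.

The automorphism $\gamma=\sigma_1\sigma_4^{-1}$ sends $s_0,s_1,s_4$ to $s_4,s_0,a_4^{-1}s_1a_4$
and fixes the other generators.
Hence $\tau=\gamma\,(2\,4)\,\gamma^{-1}$ and $(1\,3)$ both fix $s_0,s_4,\dots,s_n$,
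and they act as two distinct transpositions on
$$\{\,a_4^{-1}s_1a_4,\ \ s_2,\ \ a_4^{-1}s_3a_4\,\}\, .$$
Therefore $\bigl(\tau\,(1\,3)\bigr)^3=1$.
Reducing modulo~$G$, we find that $(2\,4)(1\,3)\in G$.
\end{proof}

The relation used in the last step is modelled on Chterental's example~\cite{Ch}
of a virtual braid acting trivially on a free group.

\begin{Rem}
By Lemma~\ref{orbitmap}, $\Pal^{-1}(1)$ is a subgroup of~$F$, and its left cosets are the fibres of~$\Pal$.
For $n\geq5$, take $p=1$ in Corollary~\ref{episturmian}\,(b).
It shows that $w\mapsto L_w$ maps $\Pal^{-1}(1)$ \emph{onto} the group of automorphisms of determinant~$1$
that send each letter to a palindrome and fix $\one\in\ZZ^n$.
This describes the kernel asked for in~\cite{PeR} modulo the kernel of $w\mapsto L_w$,
for which we do not give generators.
\end{Rem}

\section{The image of $\Pal$}\label{sect-image}

\begin{Thm}\label{image}
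Let $n\geq4$. An element $g\in F$ belongs to $\Pal(F)$ if and only if it is a palindrome
and the $n$ integers $1+(n-1)|g|_a$, $a\in A$, are coprime.
\end{Thm}

\begin{proof}
By Lemma~\ref{orbitmap}, every value of $\Pal$ is a palindrome.
Let $g$ be a palindrome.
The involution $t=gs$ is conjugate to some~$s_i$, so it belongs to a basis.
For every basis $B$ containing~$t$, we have
$$-\one-(n-1)\,\pi(g)=\xi-(n-1)[t]=\sum_{z\in B\setminus\{t\}}\lambda_z\,\bigl([z]-[t]\bigr)\, ,$$
and the vectors $[z]-[t]$ form a basis of~$\ZZ^n$.
Hence the greatest common divisor $d$ of the integers $1+(n-1)|g|_a$
equals that of the weights $\lambda_z$ with $z\neq t$.

If $g=\Pal(w)$, take $B=\sigma_w(B_0)$. These weights are then all equal to~$1$, so $d=1$.

Conversely, suppose that $d=1$.
By Lemma~\ref{Euclid}, there is a basis containing~$t$ in which all other elements have weight~$1$.
The weight of~$t$ is then~$-1$, so $t=\varphi(s)$ for some $\varphi\in\Stab(\xi)$.
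By Theorem~\ref{stabilizer} we have $\varphi\in\Gamma$, and \eqref{orbit-eq} gives $g\in\Pal(F)$.
\end{proof}

On the alphabet $\{a,b,c,d\}$, for example, $abcdcba$ is a value of~$\Pal$
whereas $abcddcba$ is not: the associated integers are $(7,7,7,4)$ and $(7,7,7,7)$.
Any palindrome in which some letter has exponent sum zero is a value.

\begin{Cor}\label{closed}
If $n\geq4$, then $\Pal(F)$ is closed in~$F$ for the profinite topology.
\end{Cor}

\begin{proof}
This topology is Hausdorff and the mirror map is continuous, so the palindromes form a closed set.
The coprimality condition says that, for every prime~$\ell$,
the vector $\one+(n-1)\pi(g)$ is nonzero modulo~$\ell$.
For each~$\ell$ this depends only on the image of~$g$ in the finite group $(\ZZ/\ell)^n$,
so it defines a closed set.
\end{proof}

\section{Three letters}\label{three}

The condition of Theorem~\ref{image} is necessary for every $n\geq2$, by the same proof.
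It is not sufficient for $n=2$.
The palindrome $g=ab^3a$ satisfies it, but $abg$ and $bag$ are not conjugate,
so $g$ is not a value by~\cite[Thm.~7.1]{KR}.
One more letter changes this.

\begin{Prop}
If $n=3$, every palindrome involving at most two of the letters belongs to $\Pal(F)$.
\end{Prop}

\begin{proof}
By symmetry, let $g$ be a palindrome in $a_1,a_2$.
Then $gs$ is an involution of $Q=\langle s_0,s_1,s_2\rangle$,
so it is the image of~$s$ under an automorphism of~$Q$.
Apply Lemma~\ref{extension} and~\eqref{orbit-eq}.
\end{proof}

Nevertheless, the bound $n\geq4$ in Theorem~\ref{stabilizer} is optimal.

\begin{Prop}\label{sharp}
Let $n=3$, and let $g\neq1$ belong to the commutator subgroup of~$F$.
Conjugation by~$g$ lies in $\Stab(\xi)$ but not in~$\Gamma$.
\end{Prop}

\begin{proof}
This conjugation acts trivially on~$V$ by~\eqref{affine}.
We order each basis as $(t_0,t_1,t_2,t_3)$, with $t_i$ conjugate to~$s_i$,
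and write $X_{ij}$ for the move $(t_i,t_j)$.
On bases taken up to simultaneous conjugation, the moves induce a simply transitive action
of the group $O$ of outer automorphisms of~$W$ that preserve the conjugacy class of each~$s_i$.
This group has the presentation with generators $x_{ij}$ ($i\neq j$), corresponding to the moves, and relations
$$x_{ij}^2=1\, ,\qquad x_{ij}x_{ik}x_{il}=1\, ,\qquad x_{ij}x_{kl}=x_{kl}x_{ij}\, ,$$
where $\{i,j,k,l\}=\{0,1,2,3\}$; see~\cite[Sect.~5]{Cu}.

We lift this action to the set of unit bases.
Let $Y_{ij}$ act as $X_{ij}$ if the element of weight~$-1$ is $t_i$ or~$t_j$,
and as $X_{ik}X_{il}$ otherwise.
The two formulas differ by simultaneous conjugation by~$t_i$.
By~\eqref{move}, $Y_{ij}$ takes unit bases to unit bases,
and the index of the weight~$-1$ stays in the same half of the partition $\{i,j\}\cup\{k,l\}$.
In particular $Y_{ij}^2=1$.

The product $Y_{ij}Y_{ik}Y_{il}$ takes a unit basis $B$ to a unit basis equal to $B$ or to $t_iBt_i$.
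In the latter basis the weight of~$t_i$ is $4-\lambda_{t_i}\neq\pm1$, so the product is the identity.
For the last relation, we may assume by symmetry that the index of the weight~$-1$ is $i$ or~$j$.
Then $Y_{ij}=X_{ij}$ and $Y_{kl}=X_{ki}X_{kj}$, and these commute.

The $Y_{ij}$ thus define an action of~$O$ that lifts a free action.
Consequently, two distinct bases in the same orbit are never conjugate.
Every move between unit bases is one of the~$Y_{ij}$, so equivalent bases lie in the same orbit.
Since $W$ has trivial centre, $gB_0g^{-1}\neq B_0$, and these two bases are therefore not equivalent.
The result follows from Lemma~\ref{equivalent}.
\end{proof}

Proposition~\ref{sharp} does not decide whether the two groups have the same orbit through~$s$.
We therefore end with the one case that remains.

\begin{Qu}
For $n=3$, is there a palindrome that satisfies the condition of Theorem~\ref{image}
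and is not a value of~$\Pal$? We expect that there is.
If so, is $\Pal(F)$ still closed for the profinite topology?
\end{Qu}

\end{document}
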